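\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\even}{\Diamond}
\newcommand{\odd}{\Box}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\chg}{\equiv_{\#}}
\renewcommand{\O}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{The Complexity of Governed Stuttering Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parity game can be made smaller, without changing the winner of any vertex,
by taking its quotient modulo governed stuttering bisimilarity. The known
algorithm for this takes $\O(mn^2)$ time on a game with $n$ vertices and $m$
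edges. Cranen, Keiren and Willemse asked whether the techniques that give
$\O(m\log n)$ for stuttering equivalence improve this bound. We compute the
quotient in $\O(\min\{mq,n^2k\}\log n)$ time, where $k$ and $q$ count its
vertices and edges; this is at most $\O(\min\{m^2,n^3\}\log n)$. We also give
matching conditional lower bounds for every polynomial size of the quotient.
A polynomial improvement of the term $mq$ would solve satisfiability of
general Boolean circuits exponentially faster than exhaustive search, and a
polynomial improvement of the term $n^2k$ by a combinatorial algorithm would
give truly subcubic combinatorial triangle detection. Barring the former,
$\O(m\log n)$ is unattainable, even for two priorities and out-degree two.
\end{abstract}

\section{Introduction}

We consider the problem of shrinking a \emph{parity game} before it is
solved. In such a game two players move a token through a finite graph whose
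vertices carry priorities, and the least priority seen infinitely often
decides who wins. Verification and synthesis problems give rise to very large
games. Polynomial-time solvers have recently been reported, but their explicit
bounds have high degree~\cite{Com26}, so cheap reductions that preserve the
winner remain of interest.

Cranen, Keiren and Willemse~\cite{CKW16} arrange a number of such reductions
in a lattice. Its coarsest bisimulation equivalence is \emph{governed
stuttering bisimilarity}, introduced in~\cite{CKW12}. This relation disregards
finite repetitions of a priority, and it takes the owner of a vertex into
account only where this affects what a player can force. They prove that it is
an equivalence, that it preserves winners and that it has a unique quotient.

The algorithm of~\cite{CKW12} computes this quotient in $\O(mn^2)$ time, and
we know of no later improvement. Ordinary stuttering equivalence, in contrast,
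can be computed in $\O(m\log n)$ time~\cite{GW16,GJKW17}. The conclusion
of~\cite{CKW16} asks whether the ideas behind that bound also speed up the
governed relation.

\paragraph{Contributions.}
We show that the bound can be reduced, and we give evidence that our reduction
is the best possible in terms of $m$. If the quotient has $k$ vertices and $q$
edges, we compute it deterministically, in linear space and in time
\[
  \O(\min\{mq,\;n^2k\}\log n)\ \subseteq\ \O(\min\{m^2,\;n^3\}\log n).
\]
Compared with $mn^2$, this gains a factor $n/\log n$ for $m=\Theta(n)$ and for
$m=\Theta(n^2)$, and at least $\sqrt n/\log n$ at every density. The main new
observation is that unsuccessful attempts to split a block can be charged to
edges of the quotient.

We then prove matching conditional lower bounds. For each $0<\alpha\le1$, our
exponent $1+\alpha$ for games with $q\le m^\alpha$ cannot be lowered unless
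circuits with $N$ inputs and $s$ gates can be tested for satisfiability in
time $2^{(1-\delta)N}s^{\O(1)}$ for some $\delta>0$. Our exponent $2+\alpha$
for games with $k\le n^\alpha$ cannot be lowered by a combinatorial algorithm
unless triangles can be detected combinatorially in truly subcubic time. Both
lower bounds extend to a range of coarser equivalences.

\paragraph{Related work.}
The $\O(mn)$ algorithm for stuttering equivalence of Groote and
Vaandrager~\cite{GV90} and its $\O(m\log n)$
successors~\cite{GW16,GJKW17,JGKW19} first contract cycles of equally labelled
states. A cycle through vertices of both players cannot be contracted in this
way, and our lower bounds exploit such cycles. From this line of work, and
from Hopcroft~\cite{Hop71}, we borrow the idea of running several searches
side by side and charging the work to the smaller part of a split. Refinement
by attractors is already used in~\cite{CKW12}.

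Closest in technique is the work of Chatterjee, Dvo\v{r}\'ak, Henzinger and
Loitzenbauer~\cite{CDHL16} on generalised B\"uchi games. They solve games with
$\ell$ target sets in $\O(\ell n^2)$ time, using the sparsification of
Chatterjee and Henzinger~\cite{CH14}. Our algorithm for dense games adapts
this sparsification to a setting in which both parts of a split are refined
further and the targets keep changing. They also derive lower bounds from
orthogonal vectors and from triangle detection, using a cycle that one player
must steer towards each of many targets. We use the same idea, but place an
arbitrary circuit in the cycle and make the whole cycle one equivalence class.

The use of general circuits matters. The lower bound of~\cite{CDHL16} for
sparse games is motivated by the strong exponential time hypothesis, which is
reported to be false~\cite{OAI26}. That result concerns clauses of bounded
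width; we know of no exponential improvement over exhaustive search for
general circuits of polynomial size. Splitting the variables of a
satisfiability problem in two goes back to Williams~\cite{Wil05}, and basing
hardness on models stronger than CNF was advocated by Abboud et
al.~\cite{AHVW16}.

\paragraph{Structure of the paper.}
Sections~\ref{sec:games} and~\ref{sec:notation} introduce parity games and
attractors. Section~\ref{sec:gstut} recalls governed stuttering bisimulation.
The algorithms are given in Section~\ref{sec:quotienting} and the lower bounds
in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} states what remains
open.

\section{Parity Games}\label{sec:games}

The two players are called \emph{even} and \emph{odd}, written $\even$ and
$\odd$. The opponent of player $i$ is $\neg i$.

\begin{definition}[Parity game]
A parity game $(V,\to,\Omega,\mathcal P)$ consists of a finite directed graph
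$(V,\to)$ in which every vertex has a successor, a priority function
$\Omega\colon V\to\mathbb N$ and an owner function
$\mathcal P\colon V\to\{\even,\odd\}$.
\end{definition}

We write $V_i$ for the vertices owned by $i$, and $\post v$ for the successors
of $v$. A \emph{play} is an infinite path in which the owner of each vertex
chooses the next one. Player even wins it if the least priority that occurs
infinitely often is even; otherwise odd wins. A player wins a vertex if she
can ensure winning every play from it.

Throughout, $n\ge2$ is the number of vertices and $m$ the number of edges, so
$n\le m\le n^2$. Games are given by adjacency lists. We use a random access
machine with logarithmic word size, on which two priorities can be compared in
constant time.

\section{Notation}\label{sec:notation}

We express what a player can force by means of attractors.

\begin{definition}[Attractor set]\label{def:attr}
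Let $B,T\subseteq V$ be disjoint and let $i$ be a player. A set $A\subseteq B$
is \emph{closed} for $(B,i,T)$ if it contains
\begin{enumerate}
\item every $v\in B\cap V_i$ with $\post v\cap(A\cup T)\neq\emptyset$, and
\item every $v\in B\cap V_{\neg i}$ with $\post v\subseteq A\cup T$.
\end{enumerate}
The least closed set is denoted by $\Attr_i(B,T)$.
\end{definition}

By minimality, each vertex of $A=\Attr_i(B,T)$ satisfies one of the two
conditions. The set $A$ consists of the vertices of $B$ from which $i$ can
force the play into $T$ while it stays in $B$ until then. Dually, $i$ can
\emph{diverge} in $B$, that is, keep the play in $B$ forever, exactly from the
vertices in $B\setminus\Attr_{\neg i}(B,V\setminus B)$; see
\cite[Section~3]{CKW16}.

Let $e(B,T)$ be the number of edges from $B$ to $T$. The \emph{weight} of a
set $X\subseteq V$ is $\wt X=|X|+e(V,X)$. Weight is additive, each vertex has
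weight at least $1$, and $\wt V\le2m$. We need the following accounting for
the usual attractor algorithm.

\begin{lemma}\label{lem:compute}
Suppose we are given the list of edges from $B$ to $T$ and, for each vertex of
$B$, the list of its predecessors in $B$. Then $A=\Attr_i(B,T)$ can be
computed by a start-up stage taking $\O(1+e(B,T))$ time, followed by
\[
  |A|+e(B,A)\ \le\ \min\{\wt A,\ |A|(|B|+1)\}
\]
constant-time \emph{steps}. The computation can be abandoned after any step.
All such computations can share storage that is initialised once, in $\O(m)$
time.
\end{lemma}
\begin{proof}
Each vertex $v$ has a counter for player $i$, initially $1$ if $v\in V_i$ and
$|\post v|$ otherwise. Inspecting an edge decrements the counter of its
source. When a counter reaches zero, its vertex is added to $A$ and to a work
list. The start-up stage inspects the edges from $B$ to $T$. A step either
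takes a vertex from the work list, or inspects one edge from $B$ into the
vertex last taken. We record the changes to the counters and undo them
afterwards, in time proportional to the work done.
\end{proof}

\section{Governed Stuttering Bisimulation}\label{sec:gstut}

The following is the definition of~\cite{CKW12,CKW16}, with forcing and
divergence expressed through attractors as explained above.

\begin{definition}[Governed stuttering bisimulation]\label{def:gstut}
An equivalence relation on $V$ is a \emph{governed stuttering bisimulation} if
each of its classes $B$ satisfies:
\begin{enumerate}
\item[a)] all vertices of $B$ have the same priority;
\item[b)] if a vertex of $B\cap V_i$ has a successor in a class $C\neq B$,
  then $\Attr_i(B,C)=B$;
\item[c)] $\Attr_i(B,V\setminus B)\in\{\emptyset,B\}$ for both players $i$.
\end{enumerate}
We write $v\approx w$ if some governed stuttering bisimulation relates $v$
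and~$w$.
\end{definition}

\begin{theorem}[Cranen, Keiren and Willemse~\cite{CKW16}]\label{thm:ckw}
The relation $\approx$ is an equivalence and is itself a governed stuttering
bisimulation. If $v\approx w$, then $v$ and $w$ are won by the same player.
\end{theorem}

From now on, \emph{class} means a class of $\approx$. The \emph{quotient}
of~\cite{CKW16} has the classes as vertices. It has a self-loop at $K$ if one
of the players can diverge in $K$. It has an edge from $K$ to $K'\neq K$ if
one of the players can force the play from all of $K$ to $K'$ via $K$; by~b),
this holds exactly when the game has an edge from $K$ to $K'$. A class
inherits the priority of its members. Its owner is determined by whether even
can diverge in it and by the edges of its members. Hence the quotient can be
built from the classes in $\O(m)$ time.

We write $k$ and $q$ for the numbers of vertices and edges of the quotient.
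Every class has an outgoing quotient edge, and distinct quotient edges arise
from distinct edges of the game. Thus $k\le q\le\min\{m,k^2\}$.

The next lemma justifies splitting by attractors. It also follows from the
characterisations of $\approx$ in~\cite{CKW16}; we give a direct proof.

\begin{lemma}\label{lem:saturated}
If $B$ and $T$ are disjoint unions of classes, then $\Attr_i(B,T)$ is a union
of classes.
\end{lemma}
\begin{proof}
Let $A=\Attr_i(B,T)$, and let $D$ be the union of the classes contained in
$A$. It suffices to show that $D$ is closed for $(B,i,T)$. Suppose that some
$v\in B\setminus D$ satisfies one of the conditions of
Definition~\ref{def:attr} with respect to $D$, and let $K$ be its class. Then
$K\subseteq B$ is disjoint from $D\cup T$. The set $A\cap K$ is closed for
$(K,i,D\cup T)$, so $\Attr_i(K,D\cup T)\subseteq A$. We show that this
attractor is all of $K$, which contradicts $v\notin D$.
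\begin{itemize}
\item Case $v\in V_i$. Then $v$ has a successor in a class
  $C\subseteq D\cup T$, and b) gives $\Attr_i(K,C)=K$. Hence
  $\Attr_i(K,D\cup T)=K$.
\item Case $v\in V_{\neg i}$. Then $\post v\subseteq D\cup T$, so $v$ has no
  successor in $K$. Let $C\neq K$ be a class that receives an edge from $K$.
  By~b), $v\in\Attr_j(K,C)$ for some player $j$. So $v$ has a successor in
  $C$, and $C\subseteq D\cup T$. All edges leaving $K$ thus end in $D\cup T$,
  whence $\Attr_i(K,D\cup T)=\Attr_i(K,V\setminus K)$. This set contains $v$,
  so it equals $K$ by~c).\qedhere
\end{itemize}
\end{proof}

\section{Quotienting}\label{sec:quotienting}

We first describe a refinement scheme that leaves open how to find the next
split. We then give two procedures for this task.

\subsection{Partition Refinement}

\begin{definition}[Test]
Let $\Pi$ be a partition of $V$ into \emph{blocks}. A \emph{test} of a block
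$B$ is a triple $(B,i,C)$, where $C\neq B$ is a block and some vertex of
$B\cap V_i$ has a successor in $C$. Its \emph{result} is the non-empty set
$A=\Attr_i(B,C)$, and its \emph{remainder} is $Z=B\setminus A$. The test
\emph{passes} if $Z=\emptyset$, and \emph{fails} otherwise.
\end{definition}

The scheme starts from the partition of $V$ by priority and proceeds in
rounds. A round consists of the following two stages.
\begin{enumerate}
\item Compute $\Attr_i(B,V\setminus B)$ for all blocks $B$ and both players
  $i$. If one of these sets is neither $\emptyset$ nor $B$, split $B$ into
  this set and its complement in $B$, and begin a new round.
\item Otherwise search for a failing test. If there is none, stop. If one is
  found, split its block into its result and its remainder, and begin a new
  round.
\end{enumerate}

\begin{lemma}\label{lem:scheme}
Every block that occurs is a union of classes. The scheme stops after at most
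$k$ rounds, and its blocks are then the classes. Each partition has at most
$2q$ tests, and each block at most $2k$. Apart from the searches, the scheme
takes $\O(mk+n\log n)$ time.
\end{lemma}
\begin{proof}
The initial blocks are unions of classes by~a), and
Lemma~\ref{lem:saturated} preserves this property. Each round but the last
adds a block, so there are at most $k$ rounds. The final partition satisfies
a), b) and~c), so it also refines $\approx$.

A pair of blocks $(B,C)$ gives at most two tests. If it gives any, there is a
quotient edge from a class in $B$ to a class in $C$. This proves the bounds on
the number of tests.

The initial partition is found by sorting. At the start of a round, we bucket
sort the edges by the blocks of their endpoints. In $\O(m)$ time this yields
the list of tests and all lists required by Lemma~\ref{lem:compute}. Stage~1
then takes $\O(m)$ time as well.
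\end{proof}

Observe that the start-up stages of all tests of a partition together take
$\O(m)$ time, since each edge takes part in at most two of them. Running all
tests in every round therefore takes $\O(mk^2)$ time overall. The difficulty
in doing better is that a test which has passed may have to be repeated.

\begin{example}\label{ex:repeat}
Let $B=\{a,b,z,o\}$ have priority $0$, where $o$ belongs to odd and the other
vertices to even. Let $c$ and $d$ be vertices with a self-loop and priorities
$1$ and $2$, and let
\[
  \post a=\{c,o\},\qquad \post b=\{d,a\},\qquad
  \post z=\{d,z\},\qquad \post o=\{b,z\}.
\]
The test $(B,\even,\{d\})$ passes. The test $(B,\even,\{c\})$ fails, with
result $A=\{a,b\}$ and remainder $Z=\{o,z\}$. After the split,
$(A,\even,\{d\})$ fails, because the route from $a$ to $d$ led through $Z$.
\end{example}

Both searches below are analysed with the same halving argument. Suppose the
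vertices have positive integer weights with sum $W$. Call a part of a split
\emph{small} if it has at most half the weight of the block that is split. The
block containing a given vertex never grows, so
\begin{equation}\label{eq:half}
  \text{each vertex lies in a small part in at most $\log_2W$ rounds.}
\end{equation}

\subsection{Sparse Games}

In Example~\ref{ex:repeat}, the remainder of the failing test has an edge to
the target of the passing test. The next lemma shows that this is a general
phenomenon. For a union of classes $Z$, let $q(Z)$ be the number of quotient
edges that start in a class contained in $Z$.

\begin{lemma}\label{lem:passes}
Let $(B,i,C)$ be a failing test with remainder $Z$. Then at most $1+q(Z)$
tests of $B$ pass.
\end{lemma}
\begin{proof}
Let $A=B\setminus Z$, and let $(B,j,D)$ be a passing test.
\begin{itemize}
\item Case $j=\neg i$. Some $v\in B\cap V_i$ has a successor in $C$. Since
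  $v\in\Attr_{\neg i}(B,D)$, we have $\post v\subseteq B\cup D$. Hence $D=C$,
  and there is at most one test of this kind.
\item Case $j=i$. We claim that there is an edge from $Z$ to $D$. Suppose not.
  A vertex of $Z\cap V_i$ has no successor in $A$, because $A$ is closed for
  $(B,i,C)$, and it has none in $D$. A vertex of $Z\cap V_{\neg i}$ has a
  successor outside $A\cup C$, and this successor is not in $D$. So $A$ is
  closed for $(B,i,D)$. Then $\Attr_i(B,D)\subseteq A\neq B$, a contradiction.
\end{itemize}
Different tests of the second kind have different blocks $D$, all disjoint
from $Z$. They therefore give different quotient edges starting in $Z$.
\end{proof}

If the result of a failing test is small, we can afford to find it by
advancing all tests simultaneously. If its remainder is small,
Lemma~\ref{lem:passes} lets us afford running the tests one after another. We
do both.

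\begin{definition}[Sparse search]
Fix an order on the tests of each block, and let $\tau$ be the total number of
tests. If $\tau=0$, report that no test fails. Otherwise execute the following
\emph{phase} for $t=1,2,4,\dots$:
\begin{enumerate}
\item run every test, abandoning it if it has not finished after
  $\lceil tm/\tau\rceil$ steps;
\item in every block, run the first $t$ tests to completion (all of them if
  there are fewer than $t$).
\end{enumerate}
Return the first failing test that is completed. Report that no test fails
after a phase in which item~2 has covered all tests.
\end{definition}

\begin{lemma}\label{lem:sparse}
The sparse search takes $\O(mk)$ time. If it returns a test with result $A$
and remainder $Z$, it takes time
\[
  \O\bigl(m+\min\{\,q\wt A,\ m\,q(Z)\,\}\bigr).
\]
\end{lemma}
\begin{proof}
In phase $t$, the start-up stages take $\O(m)$ time, as the at most $t$ tests
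chosen per block in item~2 are distinct. Item~1 takes at most $tm+\tau$ steps,
where $\tau\le 2m$, and item~2 at most $\sum_Bt\wt B\le2tm$ steps. So if $t$
is the last phase, the search takes $\O(tm)$ time. A block has at most $2k$
tests, so $t<4k$. This proves the first claim.

Suppose a test of block $B$ is returned in phase $t>1$. Phase $t/2$ was then
executed in full, and no completed test failed in it. The returned test was
abandoned in item~1 of that phase, so Lemma~\ref{lem:compute} gives
\[
  \wt A>\frac{tm}{2\tau}\ge\frac{tm}{4q}.
\]
Nor is it among the first $t/2$ tests of $B$. So $B$ has at least $t/2$
passing tests, and $t/2\le1+q(Z)$ by Lemma~\ref{lem:passes}. Thus $tm$ is at
most $4q\wt A$ and at most $2m+2m\,q(Z)$.
\end{proof}

\begin{theorem}\label{thm:sparse}
The classes of $\approx$ and the quotient can be computed deterministically in
$\O(mq\log n)$ time and $\O(m)$ space.
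\end{theorem}
\begin{proof}
Use the scheme with the sparse search. The work outside the searches, the last
search, and the terms $\O(m)$ in Lemma~\ref{lem:sparse} add up to
$\O(mk+n\log n)$, and $k\le q$. We bound the remaining terms
using~\eqref{eq:half} for the weight $\wt{\cdot}$.
\begin{itemize}
\item A round in which the result $A$ is small costs $\O(q\wt A)$. The sum of
  $\wt A$ over these rounds is at most $2m\log_2(2m)$.
\item In any other round the remainder $Z$ is small, and the cost is
  $\O(m\,q(Z))$. A quotient edge contributes to $q(Z)$ only if its source
  class lies in $Z$, which happens in at most $\log_2(2m)$ of these rounds. So
  the sum of $q(Z)$ is at most $q\log_2(2m)$.
\end{itemize}
Both kinds of round cost $\O(mq\log n)$ in total. Only one attractor
computation is in progress at any time, so $\O(m)$ space suffices.
\end{proof}

The algorithm does not need to know $k$ or $q$. By the first claim of
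Lemma~\ref{lem:sparse}, it also runs in $\O(mk^2+n\log n)$ time, so it never
exceeds the earlier bound $\O(mn^2)$.

\subsection{Dense Games}

For dense games we measure the parts of a split by their number of vertices. A
result with few vertices is found quickly by Lemma~\ref{lem:compute}. To find
a remainder with few vertices, we discard vertices of high degree, following
the idea of~\cite{CH14,CDHL16}.

\begin{definition}[Light vertices]
Let $(B,i,C)$ be a test and let $s\ge1$. A vertex $w\in B$ is \emph{light} if
it has at most $s$ predecessors in $B\cap V_{\neg i}$ and, in case $w\in V_i$,
at most $s$ successors in $B$. Writing $L$ for the set of light vertices, we
define
\[
  Z_s=L\setminus\Attr_i\bigl(L,\;C\cup(B\setminus L)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:light}
Let $Z$ be the remainder of the test. Then $Z_s\subseteq Z$, with equality if
$|Z|\le s$. For fixed $s$, the sets $Z_s$ of all tests can be computed, one
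after another, in $\O(m+kns)$ time in total.
\end{lemma}
\begin{proof}
Let $A=B\setminus Z$ and $A'=L\setminus Z_s$. The set $A'\cup(B\setminus L)$
is closed for $(B,i,C)$, so it contains $A$. Hence $Z_s\subseteq Z$.

Assume $|Z|\le s$ and let $w\in Z$. A predecessor of $w$ in
$B\cap V_{\neg i}$ has a successor outside $A\cup C$, so it lies in $Z$. If
$w\in V_i$, then $w$ has no successor in $A$, so all its successors in $B$ lie
in $Z$. Thus $w$ is light. It follows that $B\setminus L\subseteq A$, and
therefore
\[
  (A\cap L)\cup C\cup(B\setminus L)=A\cup C.
\]
So $A\cap L$ is closed for $(L,i,C\cup(B\setminus L))$. This gives
$A'\subseteq A$, and hence $Z\subseteq Z_s$.

For the running time, note that $L$ does not depend on $C$. In $\O(m)$ time we
compute, for all blocks $B$ and both players, the set $L$, the predecessor
lists within $L$, and the values of the counters of Lemma~\ref{lem:compute}
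after inspecting the edges from $L$ to $B\setminus L$. There are at most
$2s|B|$ edges within $L$: a light vertex of $V_i$ is the source of at most $s$
of them, and any light vertex is the target of at most $s$ that start in
$V_{\neg i}$.

For a given test, we copy the counters of $L$, put the vertices whose counter
has reached zero on the work list, inspect the edges from $L$ to $C$, and
continue as in Lemma~\ref{lem:compute}. This takes $\O(s|B|+e(B,C))$ time.
Summing over at most $2k$ tests per block gives $\O(kns+m)$.
\end{proof}

\begin{definition}[Dense search]
Execute the following phase for $s=1,2,4,\dots$. For every test $(B,i,C)$, run
it for at most $s(|B|+1)$ steps and compute its set $Z_s$. If the run
completes and the test fails, or if $Z_s\neq\emptyset$, run the test in full
and return it. Report that no test fails after the first phase with $s\ge n$.
\end{definition}

\begin{theorem}\label{thm:dense}
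The classes of $\approx$ and the quotient can be computed deterministically in
$\O(n^2k\log n)$ time and $\O(m)$ space.
\end{theorem}
\begin{proof}
Use the scheme with the dense search. Since $Z_s\subseteq Z$, a returned test
does fail. Conversely, consider a failing test with result $A$ and remainder
$Z$, and let $\sigma=\min\{|A|,|Z|\}$. It is detected in any phase with
$s\ge\sigma$: by Lemma~\ref{lem:compute} if $|A|\le s$, and by
Lemma~\ref{lem:light} if $|Z|\le s$. So the search is correct, and if it
returns this test, it does so in a phase with $s<2\sigma$.

Phase $s$ takes $\O(m+kns)$ time. A search that returns a test therefore takes
$\O(m\log n+kn\sigma)$ time, and the last search takes $\O(m\log n+kn^2)$
time. By~\eqref{eq:half} with unit weights, the values $\sigma$ sum to at most
$n\log_2n$. There are at most $k$ rounds, so the total time is
$\O(km\log n+kn^2\log n)=\O(n^2k\log n)$. The data of a phase occupy $\O(m)$
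space, and each set $Z_s$ is discarded after use.
\end{proof}

Alternating the instructions of the two algorithms until one of them stops
gives the bound announced in the introduction.

\begin{corollary}\label{cor:main}
The governed stuttering quotient can be computed deterministically in $\O(m)$
space and $\O(\min\{mq,n^2k\}\log n)$ time, and hence in
$\O(\min\{m^2,n^3\}\log n)$ time.
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

We now show that even deciding whether two given vertices are related is hard.
The argument applies to every relation between $\approx$ and the following
equivalence.

\begin{definition}[Change equivalence]
A \emph{change} in a play is a move between vertices of different priorities.
For $h\ge0$, let $W_h$ be the set of vertices from which even can ensure that
the play has exactly $h$ changes. We write $v\chg w$ if $v$ and $w$ belong to
the same sets $W_h$.
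\end{definition}

\begin{lemma}\label{lem:changes}
If $v\approx w$, then $v\chg w$.
\end{lemma}
\begin{proof}
Let $B$ be the set of all vertices of some priority. Then
\[
  W_0\cap B=B\setminus\Attr_\odd(B,V\setminus B),\qquad
  W_{h+1}\cap B=\Attr_\even(B,W_h\setminus B).
\]
By Lemma~\ref{lem:saturated} and induction, each $W_h$ is a union of classes.
\end{proof}

For the rest of this section, let $\sim$ be any relation that satisfies
${\approx}\subseteq{\sim}\subseteq{\chg}$ in every game; for instance,
$\approx$ itself. The parameters $k$ and $q$ still refer to $\approx$.

\subsection{Encoding Circuits}

A \emph{monotone circuit} $D$ is an acyclic network of AND-gates and OR-gates,
each with at least one operand, over a set $I$ of inputs and with an output
gate~$r$. For $Y\subseteq I$, let $D(Y)$ be the value of $r$ when exactly the
inputs in $Y$ are true.

\begin{definition}[Circuit game]
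Let $Y_1,\dots,Y_K\subseteq I$ have union $I$. The \emph{circuit game} of $D$
and these sets consists of a \emph{core} $S$ and a \emph{chain}
$c_0,\dots,c_{2K}$. The core has priority $0$ and contains
\begin{itemize}
\item every gate, with edges to its operands;
\item every input $x$, with an edge to $p_j$ for each $j$ such that
  $x\in Y_j$;
\item vertices $p_1,\dots,p_K$, where $p_j$ has edges to $r$ and to $c_{2j}$;
\item a vertex $u$, with edges to all $p_j$.
\end{itemize}
The chain has edges $c_0\to c_0$ and $c_l\to c_{l-1}$ for $l\ge1$. The
priority of $c_l$ is $1$ if $l$ is even, and $0$ otherwise. The AND-gates
belong to odd and all other vertices to even.
\end{definition}

\begin{lemma}\label{lem:circuit}
If $D(Y_j)=1$ for all $j$, then $r\sim u$, $k\le2K+2$ and $q\le7K$. Otherwise
$r\not\sim u$.
\end{lemma}
\begin{proof}
Assume that $D(Y_j)=1$ for all $j$. We show that $S$ and the singletons
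$\{c_l\}$ form a governed stuttering bisimulation. Condition~a) is clear, as
are b) and~c) for the singletons.

The only edges leaving $S$ are the edges $p_j\to c_{2j}$, and their sources
belong to even. The set $\Attr_\even(S,\{c_{2j}\})$ contains $p_j$, hence the
inputs in $Y_j$, and hence, by induction on depth, all gates that are true
under $Y_j$. So it contains $r$, and therefore every $p_l$. Without the edges
$p_l\to r$ the core is acyclic, and its other vertices have all their
successors in $S$. By induction, the attractor is all of $S$. This proves b),
and also c) for even. Every vertex of even in $S$ has a successor in $S$, and
no vertex of odd has one outside $S$. Hence
$\Attr_\odd(S,V\setminus S)=\emptyset$, which proves c) for odd.

It follows that $r\approx u$ and $k\le2K+2$. At most $3K$ edges join distinct
classes, and the quotient has at most $k$ self-loops. So $q\le5K+2\le7K$.

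Now assume that $D(Y_j)=0$. A play from $S$ has exactly $2j+1$ changes if and
only if it takes the edge $p_j\to c_{2j}$. Thus $u\in W_{2j+1}$. Starting from
$r$, let odd move from each AND-gate that is false under $Y_j$ to a false
operand. All operands of a false OR-gate are false, so the play reaches an
input outside $Y_j$, and then some $p_l$ with $l\neq j$. From there it either
enters the chain or returns to $r$. It never visits $p_j$. Hence
$r\notin W_{2j+1}$, so $r\not\chg u$ and $r\not\sim u$.
\end{proof}

We may replace each vertex with more than two successors by a binary tree of
core vertices with the same owner. This at most doubles the number of edges,
and Lemma~\ref{lem:circuit} remains true with the same proof.

\subsection{Sparse Games}

On games with $q\le m^\alpha$, Theorem~\ref{thm:sparse} gives the bound
$\O(m^{1+\alpha}\log n)$. We show what a smaller exponent would imply. Boolean
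circuits here have NOT-gates and binary AND-gates and OR-gates, with no
restriction on depth.

\begin{theorem}\label{thm:lower-sparse}
Let $0<\varepsilon\le\alpha\le1$ be rational. Suppose that an algorithm
decides $v\sim w$ in all games with priorities in $\{0,1\}$ and out-degree at
most two, and takes $\O(m^{1+\alpha-\varepsilon})$ time on those with
$q\le m^\alpha$. Then satisfiability of Boolean circuits with $N$ inputs and
size $s\ge N$ can be decided in time $2^{(1-\varepsilon/2)N}s^{\O(1)}$.
\end{theorem}
\begin{proof}
Let $F$ be such a circuit. Put $a=\lceil N/(1+\alpha)\rceil+3$ and $b=N-a$, so
that $b\le\alpha a-3$. We may assume that $N$ is large enough that $b\ge1$.
Write the inputs of $F$ as $(x,y)$, with $a$ variables in $x$ and $b$ in $y$.

By De Morgan's laws, $\neg F$ is computed by a monotone circuit of size
$\O(s)$ whose inputs are the $2N$ literals. Take a copy of it, with its own
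output gate, for each of the $2^a$ assignments to $x$. In each copy, replace
the true literals of $x$ by the gate $y_1\vee\neg y_1$, and the false ones by
the gate $y_1\wedge\neg y_1$. Let $D$ be the conjunction of all copies. It is
a monotone circuit whose inputs are the $2b$ literals of $y$. Let
$Y_1,\dots,Y_K$, with $K=2^b$, be the sets of literals made true by the
assignments to $y$. Then $F$ is unsatisfiable if and only if $D(Y_j)=1$ for
all~$j$.

Build the circuit game, with out-degree at most two. It satisfies $m\ge2^a$
and $m=\O(2^as+2^bb)=\O(2^as)$. If $F$ is unsatisfiable,
Lemma~\ref{lem:circuit} gives $r\sim u$ and
\[
  q\le7\cdot2^b\le2^{\alpha a}\le m^\alpha.
\]
The algorithm then confirms $r\sim u$ within its time bound. If $F$ is
satisfiable, then $r\not\sim u$, so the algorithm either says so or exceeds
the bound, at which point we stop it. In both cases we have decided
satisfiability. As $a\le N/(1+\alpha)+4$, the time taken, including the
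construction, is
\[
  2^{a(1+\alpha-\varepsilon)}s^{\O(1)}
  \le2^{(1-\varepsilon/(1+\alpha))N}s^{\O(1)}
  \le2^{(1-\varepsilon/2)N}s^{\O(1)}.\qedhere
\]
\end{proof}

Williams~\cite{Wil13} proved that if, for every $c$, satisfiability of
circuits with $N$ inputs and $N^c$ gates can be decided deterministically in
time $2^N/N^{\omega(1)}$, then
$\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$. Since $q\le m$ in every game,
the case $\alpha=1$ gives the following.

\begin{corollary}
Suppose governed stuttering bisimilarity can be decided deterministically in
$\O(m^{2-\varepsilon})$ time for some $\varepsilon>0$, for example in
$\O(m\log n)$ time. Then circuit satisfiability can be decided in time
$2^{(1-\delta)N}s^{\O(1)}$ for some $\delta>0$, and
$\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.
\end{corollary}

\subsection{Dense Games}

On games with $k\le n^\alpha$, Theorem~\ref{thm:dense} gives the bound
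$\O(n^{2+\alpha}\log n)$. The same encoding applies to this exponent.

\begin{theorem}\label{thm:lower-dense}
Let $0<\varepsilon\le\alpha\le1$ be rational. Suppose that an algorithm
decides $v\sim w$ in all games with priorities in $\{0,1\}$, and takes
$\O(n^{2+\alpha-\varepsilon})$ time on those with $k\le n^\alpha$. Then one
can decide in $\O(N^{3-\varepsilon})$ time whether a graph with $N$ vertices
contains a triangle, using only this algorithm and the construction of circuit
games.
\end{theorem}
\begin{proof}
Let $H$ be a simple undirected graph with $N$ vertices and at least one edge.
We may assume that $N^\alpha\ge8$. Take an input $\bar x$ for each vertex $x$
of $H$, and let
\[
  D=\bigwedge_{x\text{ not isolated}}
    \Bigl(\bar x\vee\bigwedge_{z\text{ adjacent to }x}\bar z\Bigr).
\]
For a vertex $y$, let $Y^y$ be the set of inputs $\bar x$ such that $x$ is not
adjacent to $y$. Then $D(Y^y)=0$ exactly when $y$ has two adjacent neighbours,
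that is, when $y$ lies on a triangle.

Put $K=\lfloor N^\alpha/4\rfloor$, and divide the vertices of $H$ into
$\O(N^{1-\alpha})$ groups of size at most $K-1$. For each group, build the
circuit game of $D$, the sets $Y^y$ for $y$ in the group, and the set $I$ of
all inputs. Note that $D(I)=1$. Each game is built in $\O(N^2)$ time and has
$N\le n=\O(N)$ vertices.

If no vertex of the group lies on a triangle, Lemma~\ref{lem:circuit} gives
$r\sim u$ and $k\le2K+2\le n^\alpha$. Otherwise it gives $r\not\sim u$. As in
the previous proof, we distinguish these cases by running the algorithm up to
its time bound. The total time is
$\O(N^{1-\alpha}\cdot N^{2+\alpha-\varepsilon})=\O(N^{3-\varepsilon})$.
\end{proof}

Triangles can be detected in truly subcubic time by fast matrix
multiplication. Theorem~\ref{thm:lower-dense} therefore restricts only
\emph{combinatorial} algorithms, in the usual informal sense of algorithms
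that avoid such methods, as ours do. A truly subcubic combinatorial algorithm
for triangles would give one for Boolean matrix multiplication~\cite{VW18}.
The best combinatorial bound we know of is
$N^3/2^{\Omega(\sqrt{\log N})}$~\cite{CLW26}.

\section{Conclusion}\label{sec:conclusion}

We have reduced the cost of the governed stuttering quotient from $\O(mn^2)$
to $\O(\min\{mq,n^2k\}\log n)$. The exponents in the first term are optimal
for every polynomial size of the quotient, unless exhaustive search for
circuit satisfiability can be beaten by an exponential factor. Under that
assumption, the question of~\cite{CKW16} has a precise answer: the exponent of
the problem in terms of $m$ is~$2$, whereas it is~$1$ for ordinary stuttering
equivalence. The second term is optimal in the same sense among combinatorial
algorithms, unless triangle detection has a truly subcubic combinatorial
algorithm.

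Our lower bounds are conditional, and they do not exclude removing the factor
$\log n$. Moreover, we have not determined the complexity as a function of $n$
and $m$ together. For $m=n^{3/2}$, both of our upper bounds can be as large as
$n^3\log n$, and we have neither attained nor ruled out the natural bound
$\O(mn)$. Performing the splits and checking the final partition takes only
$\O(mk)$ time, so the gap lies entirely in finding failing tests. A faster way
to maintain attractors while their blocks shrink would be the natural tool for
closing it.

\end{document}
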